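\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{theorem,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{rmk}{Remark}[section]

\newcommand{\CC}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\wR}{\widehat R}
\newcommand{\gelpn}{{\mathcal{A}_{q,p}(\widehat{gl}(N)_{c})}}
\newcommand{\gelp}{{\mathcal{A}_{q,p}(\widehat{gl}(2)_{c})}}
\newcommand{\car}[2]{\begin{bmatrix}{#1}\\{#2}\end{bmatrix}}
\newcommand{\proof}{\textbf{Proof:}~}
\newcommand{\qed}{{\hfill \rule{5pt}{5pt}}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\title{\textbf{Deformed Virasoro exchange relations\\ by conjugation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

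\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avan, Frappat and Ragoucy which realizes deformed
Virasoro algebras by bilinear traces in the elliptic quantum algebra $\gelpn$. Each factor
of such a trace acts by conjugation on a pair of dressed $R$-matrices, and either swaps
them or shifts their argument. The exchange relations of both families of generators can
then be read off from their definitions. For $N=2$ the structure function is factorized by
one telescoping product, which also corrects a sign in the original statement.
\end{abstract}

\section{Introduction}

Deformed Virasoro algebras have two well-known origins. Frenkel and Reshetikhin \cite{FR}
found a $q$-deformed Virasoro Poisson bracket on the center of a quantum affine algebra at
the critical level, where Reshetikhin and Semenov-Tian-Shansky \cite{RSTS} had constructed
central traces bilinear in the Lax matrices. Shiraishi, Kubo, Awata and Odake \cite{SKAO}
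obtained a quantum, two-parameter version in connection with Macdonald polynomials.

The trace construction was carried over to the elliptic quantum algebras of vertex type
\cite{FIJKMY,JKOS} by Avan, Frappat, Rossi and Sorba \cite{AFRS97a,AFRS97b,AFRS99}. By
inserting constant matrices in the trace, Avan, Frappat and Ragoucy \cite{AFR17} then
produced two families of generators, which obey scalar exchange relations on a doubly
infinite set of surfaces in the space of parameters. This is the main theorem of
\cite{AFR17}. It was extended to fused traces in \cite{AFR19}, and it underlies the
classification of abelianity lines in \cite{AFR20}. More recently Hu, Li and Zhang
\cite{HLZ} used transposed $RLL$ relations to show that the trace of $L(z)L(q^Nz)^{-1}$ is
central, and expressed it through quantum determinants.

The proof in \cite{AFR17} carries a Lax matrix through the trace one factor at a time. It
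alternates two rewritings of the $RLL$ relation with two auxiliary intertwining equations,
which are solved afterwards. The computation is not written out for the second family, and
the factorization of the structure function is only outlined.

Our purpose is to replace this computation by one observation. Consider the products
\[
A=L_2(w)^{-1}\,\wR_{12}\,,\qquad B=\wR^*_{12}\,L_2(w)^{-1}.
\]
The $RLL$ relation says that $L_1$ conjugates $B$ into $A$. Quasi-periodicity says that
conjugation by the constant matrices shifts the arguments of $A$ and $B$, up to a scalar.
Since conjugations compose, the effect of a product of such matrices is visible from the
product itself. Each family of generators takes one line, and nothing has to be moved under
a trace. Longer products require no further work.

Several ingredients are borrowed. The trace construction and the role of crossing symmetry
go back to \cite{RSTS}. The properties of the $R$-matrix, and the partial transposition
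used in our last step, are those of \cite{AFRS99,AFR17}. The identity $L_1B=AL_1$ itself
occurs as one of the rewritings in \cite{AFR17}. What we add is the use of $A$ and $B$ as
the objects on which all factors act, and the telescoping argument for $N=2$. No result
proved in \cite{AFR17} is assumed.

Section \ref{sect:elliptic} recalls the algebra and the properties of its $R$-matrix that
we need. The results are stated in Section \ref{sect:main} and proved in Section
\ref{sect:proof}, and Section \ref{sect:conclu} contains final comments. Standard material
on theta functions and on the $R$-matrix is collected in two appendices.

\section{The elliptic quantum algebra $\gelpn$\label{sect:elliptic}}

Let $\wR_{12}(x)$ be the elliptic $R$-matrix of Appendix \ref{app:B}, with parameters $q$
and $p$. A star on a matrix or function of $p$ indicates that $p$ is replaced by
$p^*=pq^{-2c}$. The algebra $\gelpn$ is generated by the entries of an invertible
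$N\times N$ matrix $L(z)$, subject to
\begin{equation}\label{eq:RLL}
\wR_{12}(z/w)\,L_1(z)\,L_2(w)=L_2(w)\,L_1(z)\,\wR^*_{12}(z/w),
\end{equation}
where $M_1=M\otimes\II$ and $M_2=\II\otimes M$ for any matrix $M$.

As in \cite{AFR17}, all relations are identities between generating functions at generic
$z/w$, in which the entries of the $R$-matrices are scalars. Our arguments are valid in any
associative algebra in which the matrices $L(z)$ are invertible and satisfy \eqref{eq:RLL}.

With the numerical matrices $g,h$ of Appendix \ref{app:B}, we abbreviate
\[
s=-p^{\frac12},\qquad s^*=-p^{*\frac12},\qquad G=g^{\frac12}hg^{\frac12},
\]
and we define the $q^N$-periodic function
\begin{equation}\label{def:U}
\cU(x)=q^{\frac2N-2}\,
\frac{\Theta_{q^{2N}}(q^2x^2)\,\Theta_{q^{2N}}(q^2x^{-2})}
{\Theta_{q^{2N}}(x^2)\,\Theta_{q^{2N}}(x^{-2})}\,.
\end{equation}
We use two standard properties of $\wR$, quasi-periodicity and crossing \cite{AFRS99}:
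\begin{align}
G_1^{-1}\,\wR_{12}(x)\,G_1&=\cU(x)\,\wR_{12}(sx),\label{eq:per}\\
\big(\wR_{12}(x)^{t_2}\big)^{-1}&=\big(\wR_{12}(q^Nx)^{-1}\big)^{t_2}.\label{eq:cross}
\end{align}
Here $t_2$ is the transposition in the second space. Both hold for $\wR^*$, with $s^*$ in
place of $s$.

For $N=2$ the matrix $\wR(x)$ is single-valued in $x$. For $N>2$ it is a function of
$\ln x$. Logarithms of $q,s,s^*$ are then fixed once and for all, and multiplicative
relations between arguments, including \eqref{eq:surfN} below, are read on the logarithms.

Finally we set $\cF_0=1$ and, for $a>0$,
\begin{equation}\label{def:F}
\cF_a(x)=\prod_{k=0}^{a-1}\cU(s^kx),\qquad
\cF_{-a}(x)=\prod_{k=1}^{a}\cU(s^{-k}x)^{-1}.
\end{equation}
These functions are $q^N$-periodic, and by inspection
\begin{equation}\label{eq:Finv}
\cF_a(x)\,\cF_{-a}(s^ax)=1\qquad(a\in\ZZ).
\end{equation}
The same is true of $\cF^*_a$, with $s^*$ in place of $s$.

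\section{Main results\label{sect:main}}

For $m,n\in\ZZ$, the generators of \cite{AFR17} are $t_{mn}(z)=\tr Q(z)$ and
$t^*_{-n,-m}(z)=\tr Q'(z)$, where
\begin{equation}\label{def:Q}
Q(z)=G^{-m}\,L(s^{*n}z)\,G^{-n}\,L(z)^{-1},\qquad
Q'(z)=G^{n}\,L(s^{-m}z)^{-1}\,G^{m}\,L(z).
\end{equation}
Their structure functions are
\begin{equation}\label{def:Y}
\varphi(x)=\frac{\cF_{-m}(x)}{\cF^*_n(x)}\,,\qquad
\cY_{mn}(x)=\frac{\cF^*_n(x)\,\cF^*_{-n}(x)}{\cF_m(x)\,\cF_{-m}(x)}\,.
\end{equation}

\subsection{Exchange algebras based on $gl(2)$}

The following is Theorem 3.1 of \cite{AFR17}, with the sign correction explained in Remark
\ref{rmk:sign}. The restriction $n\ne0$ made there is not needed.

\begin{thm}[Quadratic subalgebras in $\gelp$]\label{thm:two}\ \\
Let $N=2$. On the surface $\mathscr{S}_{mn}$ defined by $s^ms^{*n}=q^{-2}$, one has
\begin{align}
t_{mn}(z)\,L(w)&=\varphi(z/w)\;L(w)\,t_{mn}(z),\label{eq:tL}\\
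t^*_{-n,-m}(z)\,L(w)&=\varphi(z/w)^{-1}\;L(w)\,t^*_{-n,-m}(z),\label{eq:tsL}\\
t_{mn}(z)\,t_{mn}(w)&=\cY_{mn}(z/w)\;t_{mn}(w)\,t_{mn}(z),\label{eq:tt}\\
t^*_{-n,-m}(z)\,t^*_{-n,-m}(w)&=\cY_{mn}(z/w)\;t^*_{-n,-m}(w)\,t^*_{-n,-m}(z),
\label{eq:tsts}\\
t_{mn}(z)\,t^*_{-n,-m}(w)&=\cY_{mn}(z/w)^{-1}\;t^*_{-n,-m}(w)\,t_{mn}(z).\label{eq:tts}
\end{align}
Moreover
\begin{equation}\label{eq:fact}
\cY_{mn}(x)=\frac{g_{mn}(x^2)}{g_{mn}(x^{-2})}\,,\qquad
g_{mn}(z)=\frac{g^{(|m|)}(z)\,\prod_{k=1}^{|m|-1}g^{(k)}(z)^2}
{g^{*(|n|)}(z)\,\prod_{k=1}^{|n|-1}g^{*(k)}(z)^2}\,,
\end{equation}
where $g^{(k)}$ is the meromorphic continuation of
\begin{equation}\label{def:g}
g^{(k)}(z)=\exp\Big(-\sum_{\ell\ge1}
\frac{(1-p^{-k\ell})(1-p^{k\ell}q^{2\ell})}{1+q^{2\ell}}\,\frac{z^\ell}{\ell}\Big).
\end{equation}
\end{thm}
The proof occupies Sections \ref{sect:conj}--\ref{sect:fact}.

\begin{rmk}\label{rmk:sign}
In the arXiv text of \cite{AFR17}, the statement of the theorem has no minus sign in the
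exponent of \eqref{def:g}. The infinite product given for $g^{(k)}$ at the end of its proof
is our \eqref{eq:gprod}, and does correspond to the minus sign. Without that sign,
$g_{mn}(x^2)/g_{mn}(x^{-2})$ equals $\cY_{mn}(x)^{-1}$. This is a different function: on
$\mathscr{S}_{2,-1}$, for instance, $\cY_{2,-1}(x)=\cU(x/s)/\cU(sx)$ has a double pole at
$x=s$ for generic $p$.
\end{rmk}

\subsection{Generalization to $gl(N)$}

\begin{thm}[Quadratic subalgebras in $\gelpn$ \cite{AFR17}]\label{thm:N}\ \\
For every $N\ge2$, relations \eqref{eq:tL}--\eqref{eq:tts} hold on the surface
\begin{equation}\label{eq:surfN}
\mathscr{S}_{mn}\ :\ s^m s^{*n}=q^{-N}.
\end{equation}
\end{thm}

As a by-product, the proof applies to traces of higher degree. Write $Q_{mn}(z)$ for the
matrix $Q(z)$ of \eqref{def:Q}.

\begin{prop}[Longer traces]\label{prop:long}\ \\
Let $m=m_1+\dots+m_r$ and $n=n_1+\dots+n_r$ be decompositions into integers. Put $z_1=z$,
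$z_{i+1}=s^{m_i}s^{*n_i}z_i$ and
$T(z)=\tr\big(Q_{m_rn_r}(z_r)\cdots Q_{m_1n_1}(z_1)\big)$. On $\mathscr{S}_{mn}$,
\[
L(w)\,T(z)=\prod_{i=1}^r\cF^*_{n_i}(z_i/w)\,\cF_{m_i}(s^{*n_i}z_i/w)\;\;T(z)\,L(w).
\]
\end{prop}

\section{Technical proofs\label{sect:proof}}

The rank $N$ is arbitrary until Section \ref{sect:fact}.

\subsection{Exchange with the Lax matrix\label{sect:conj}}

Fix $w$, put $x=z/w$ and $\Lambda=L_2(w)$, and define
\[
A(x)=\Lambda^{-1}\,\wR_{12}(x),\qquad B(x)=\wR^*_{12}(x)\,\Lambda^{-1}.
\]
We write $X\xrightarrow{\,M\,}Y$ for $M_1XM_1^{-1}=Y$. Then, for all $a\in\ZZ$,
\begin{equation}\label{eq:rules}
B(x)\xrightarrow{L(xw)}A(x),\qquad
A(x)\xrightarrow{G^{-a}}\cF_a(x)A(s^ax),\qquad
B(x)\xrightarrow{G^{-a}}\cF^*_a(x)B(s^{*a}x).
\end{equation}
The first rule is \eqref{eq:RLL} multiplied by $\Lambda^{-1}$ on both sides. The other two
are \eqref{eq:per} iterated, because $G_1$ commutes with $\Lambda$.

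Now read the products \eqref{def:Q} from right to left:
\begin{align}
A(x)&\xrightarrow{L(z)^{-1}}B(x)
\xrightarrow{G^{-n}}\cF^*_n(x)B(s^{*n}x)
\xrightarrow{L(s^{*n}z)}\cF^*_n(x)A(s^{*n}x)\nonumber\\
&\xrightarrow{G^{-m}}\cF^*_n(x)\,\cF_m(s^{*n}x)\,A(s^ms^{*n}x),\label{eq:chain}\\[1ex]
B(x)&\xrightarrow{L(z)}A(x)
\xrightarrow{G^{m}}\cF_{-m}(x)A(s^{-m}x)
\xrightarrow{L(s^{-m}z)^{-1}}\cF_{-m}(x)B(s^{-m}x)\nonumber\\
&\xrightarrow{G^{n}}\cF_{-m}(x)\,\cF^*_{-n}(s^{-m}x)\,B(s^{-m}s^{*-n}x).\nonumber
\end{align}
On $\mathscr{S}_{mn}$, the shifts by $s^{*n}$ and $s^{-m}$ act in the same way on
$q^N$-periodic functions. By \eqref{eq:Finv} the two end points are therefore
$\varphi(x)^{-1}A(q^{-N}x)$ and $\varphi(x)B(q^Nx)$. Inserting the definitions of $A$ and
$B$, this says
\begin{equation}\label{eq:key}
\begin{aligned}
\wR_{12}(q^{-N}x)\,Q_1(z)\,\wR_{12}(x)^{-1}&=\varphi(x)\,\Lambda\,Q_1(z)\,\Lambda^{-1},\\
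\wR^*_{12}(q^{N}x)^{-1}\,Q'_1(z)\,\wR^*_{12}(x)&=\varphi(x)\,\Lambda^{-1}\,Q'_1(z)\,\Lambda.
\end{aligned}
\end{equation}

Take the trace over the first space. Both left-hand sides have the form $CX_1D$, where $C$
and $D$ are numerical and $D^{t_2}C^{t_2}=\II$ by \eqref{eq:cross}. Hence
\[
\tr_1(CX_1D)=\big(\tr_1(X_1D^{t_2}C^{t_2})\big)^{t_2}=(\tr X)\,\II .
\]
The first equality holds by linearity, since for $C=\alpha\otimes\alpha'$ and
$D=\beta\otimes\beta'$ both of its sides are $\tr(X\beta\alpha)\,\alpha'\beta'$. So
\eqref{eq:key} becomes
\[
t_{mn}(z)=\varphi(x)\,L(w)\,t_{mn}(z)\,L(w)^{-1},\qquad
t^*_{-n,-m}(z)=\varphi(x)\,L(w)^{-1}\,t^*_{-n,-m}(z)\,L(w),
\]
which are \eqref{eq:tL} and \eqref{eq:tsL}. \qed

\subsection{Quadratic relations}

By \eqref{eq:tL}, moving $t_{mn}(z)$ to the right of an entry of $L(w)^{\pm1}$ produces the
factor $\varphi(x)^{\pm1}$. In view of \eqref{def:Q}, moving it past $t_{mn}(w)$ produces
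$\varphi(s^{*-n}x)/\varphi(x)$, and moving it past $t^*_{-n,-m}(w)$ produces
$\varphi(x)/\varphi(s^mx)$. Periodicity and \eqref{eq:Finv} give
\[
\varphi(s^{*-n}x)=\varphi(s^mx)=\frac{\cF^*_{-n}(x)}{\cF_m(x)}=\cY_{mn}(x)\,\varphi(x),
\]
whence \eqref{eq:tt} and \eqref{eq:tts}. For $t^*_{-n,-m}(z)$ all these factors are
inverted, by \eqref{eq:tsL}, and this gives \eqref{eq:tsts}. Theorem \ref{thm:N} is proved.
\qed

\subsection{Factorization for $N=2$\label{sect:fact}}

Let $E(z)=(q^2z;q^4)_\infty/(z;q^4)_\infty$, so that
$\ln E(z)=\sum_{\ell\ge1}z^\ell/\big(\ell(1+q^{2\ell})\big)$ near $z=0$. Comparing
logarithms with \eqref{def:g}, we find
\begin{equation}\label{eq:gprod}
g^{(k)}(z)=\frac{1-z}{1-p^kz}\;\frac{E(p^{-k}z)}{E(p^kz)}\,.
\end{equation}
Introduce
\[
u(x)=x\,\frac{\Theta_{q^4}(q^2x^2)}{\Theta_{q^4}(x^2)}=(x-x^{-1})\,E(x^2)\,E(x^{-2}),
\qquad u_k=u(s^kx).
\]
The first expression shows that $u(q^2x)=u(x)$, by \eqref{eq:theta}, and that
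$\cU(x)=q^{-1}u(x)u(x^{-1})$. The second shows that $u(x^{-1})=-u(x)$, and it can be
compared directly with \eqref{eq:gprod}. Thus
\[
\cU(s^kx)=-q^{-1}u_k^2\,,\qquad
\frac{g^{(k)}(x^2)}{g^{(k)}(x^{-2})}=\frac{u_{-k}}{u_k}\,.
\]
For $a\ge0$ put $\gamma_a=\prod_{k=1}^a g^{(k-1)}g^{(k)}$. As $g^{(0)}=1$, we have
$g_{mn}=\gamma_{|m|}/\gamma^*_{|n|}$. The following product telescopes:
\[
\cF_a(x)\,\cF_{-a}(x)\,\frac{\gamma_a(x^2)}{\gamma_a(x^{-2})}
=\prod_{k=1}^a\frac{u_{k-1}^2}{u_{-k}^2}\,\frac{u_{1-k}}{u_{k-1}}\,\frac{u_{-k}}{u_k}
=\prod_{k=1}^a\frac{u_{k-1}\,u_{1-k}}{u_k\,u_{-k}}
=\frac{u(x)^2}{u(s^ax)\,u(s^{-a}x)}\,.
\]
Write this identity for $(s,|m|)$ and for $(s^*,|n|)$. On $\mathscr{S}_{mn}$ the right-hand
sides agree, because $u(s^{\pm m}x)=u(s^{*\mp n}x)$. Equating the left-hand sides gives
\eqref{eq:fact}, and completes the proof of Theorem \ref{thm:two}. \qed

\subsection{Proof of Proposition \ref{prop:long}}

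The chain \eqref{eq:chain} does not use the surface condition. Following it $r$ times, we
see that the matrix $X$ under the trace in $T(z)$ conjugates $A(x)$ into
$f\,A(s^ms^{*n}x)=f\,A(q^{-N}x)$, where $f$ is the product in the statement. This is the
first line of \eqref{eq:key}, with $X$ for $Q(z)$ and $f^{-1}$ for $\varphi(x)$. Its trace
over the first space is the claim. \qed

\section{Conclusion\label{sect:conclu}}

The exchange relations of \cite{AFR17} come from the three rules \eqref{eq:rules}. A
product of Lax matrices and powers of $G$ traces out a path between the matrices $A$ and
$B$, and the structure function is the scalar collected along that path. The surface
condition says that the path comes back with the shift $q^{\mp N}$, which crossing
symmetry removes under the trace.

Like the original theorem, our statements concern generic $z/w$. The contact terms that
arise at the poles of the structure functions when one passes to modes, discussed in
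\cite{AFR19,AFR20}, are a separate question and have not been considered here.

\appendix

\section{Jacobi theta functions\label{app:A}}

The infinite products and the function $\Theta$ are
\[
(z;p_1,\dots,p_r)_\infty=\prod_{k_i\ge0}(1-zp_1^{k_1}\cdots p_r^{k_r}),\qquad
\Theta_P(z)=(z;P)_\infty\,(Pz^{-1};P)_\infty\,(P;P)_\infty ,
\]
with nomes of modulus less than one. It follows from the product that
\begin{equation}\label{eq:theta}
\Theta_P(Pz)=\Theta_P(z^{-1})=-z^{-1}\,\Theta_P(z).
\end{equation}
The theta functions with characteristics are
\[
\vartheta\car{a}{b}(\xi)=\sum_{k\in\ZZ}
\exp\big(i\pi(k+a)^2\tau+2i\pi(k+a)(\xi+b)\big).
\]

\section{The elliptic $R$-matrix\label{app:B}}

We follow the normalization of \cite{AFRS99} for Belavin's $R$-matrix \cite{Bela}. Let
$x=e^{i\pi\xi}$, $q=e^{i\pi\zeta}$, $p=e^{2i\pi\tau}$ and $\omega=e^{2i\pi/N}$. Let
$g_{ij}=\omega^i\delta_{ij}$ and $h_{ij}=\delta_{i+1,j}$, with indices modulo $N$. Put
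$I_{ab}=g^{\frac12}g^bh^ag^{-\frac12}$ and
$\vartheta_{ab}=\vartheta\car{1/2+a/N}{1/2+b/N}$. Then
\[
R_{12}(x)=\frac{x^{\frac2N-2}}{\kappa(x^2)}\,
\frac{\vartheta_{00}(\zeta)}{\vartheta_{00}(\xi+\zeta)}
\sum_{a,b=0}^{N-1}\frac{\vartheta_{ab}(\xi+\zeta/N)}{N\,\vartheta_{ab}(\zeta/N)}\;
I_{ab}\otimes I_{ab}^{-1},
\]
where
\[
\kappa(z)=\frac{\rho(z)}{\rho(z^{-1})}\,,\qquad
\rho(z)=\frac{(q^{2N}z;p,q^{2N})_\infty\,(pz;p,q^{2N})_\infty}
{(q^2z;p,q^{2N})_\infty\,(pq^{2N-2}z;p,q^{2N})_\infty}\,.
\]
The matrix that defines the algebra is
\[
\wR_{12}(x)=\tau_N(q^{\frac12}x^{-1})\,R_{12}(x),\qquad
\tau_N(x)=x^{\frac2N-2}\,\frac{\Theta_{q^{2N}}(qx^2)}{\Theta_{q^{2N}}(qx^{-2})}\,.
\]

\begin{prop}[{\cite[Theorem 1]{AFRS99}}, see also \cite{RT86}]\ \\
One has $\tau_N(q^Nx)=\tau_N(x)$ and
\begin{align}
R_{12}(x)\,R_{21}(x^{-1})&=\II,\label{eq:B1}\\
R_{12}(x)^{t_2}\,R_{21}(q^{-N}x^{-1})^{t_2}&=\II,\label{eq:B2}\\
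\wR_{12}(sx)&=G_1^{-1}\,\wR_{21}(x^{-1})^{-1}\,G_1.\label{eq:B3}
\end{align}
\end{prop}

These give the forms used in Section \ref{sect:elliptic}. The function \eqref{def:U} equals
$\tau_N(q^{\frac12}x)\,\tau_N(q^{\frac12}x^{-1})$, so it is $q^N$-periodic, and
\eqref{eq:B1} reads $\wR_{21}(x^{-1})^{-1}=\cU(x)^{-1}\wR_{12}(x)$. This turns
\eqref{eq:B3} into \eqref{eq:per}. Next, \eqref{eq:B1} and \eqref{eq:B2} give
\eqref{eq:cross} for $R$, and it passes to $\wR$ because $\tau_N$ is $q^N$-periodic.

\end{document}
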